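\documentclass[12pt,aps,prd,amsmath,amssymb,eqsecnum]{revtex4-1}
\newcommand{\bg}{\bar\gamma}
\newcommand{\bp}{\bar\psi}
\newcommand{\pr}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Spinor field with polynomial nonlinearity in space-times without
symmetry: cosmic no-hair and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion driven by a spinor field with polynomial nonlinearity is
studied with no symmetry imposed on the metric or the spinor. Let
$\lambda(\bp\psi)^{2n}$, $\lambda>0$, be the lowest term of the
nonlinearity. For $n<1/2$ it is known to produce unbounded expansion and
isotropization in the locally rotationally symmetric (LRS) Bianchi type-I
model. We prove that for $n<1/3$ acceleration and isotropization hold for
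the full Einstein--Dirac equations, on any closed orientable
three-manifold, for analytic data whose inhomogeneities have long
wavelength but arbitrary amplitude. No cosmological constant is needed. In
particular, the expanding LRS solutions are nonlinearly stable under
analytic perturbations. Linear theory shows that both restrictions are
needed. For $1/3\le n<1/2$ single Fourier modes grow without bound. For
$n<1/3$, $n\ne0$, the logarithm of the amplification at wave number $k$ is
of exact order $k^{(3-3n)/(4-6n)}$, so that some smooth perturbations are
unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Classical spinor fields have long been used as sources in cosmology
\cite{henneaux,saha2001,greene,ribas,cai}. A self-interaction depending on
$S=\bp\psi$ can imitate a fluid of negative pressure, and spinor models of
dark energy are now being compared with observations \cite{goray}. Saha
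\cite{saha} solved the LRS Bianchi type-I (BI) model for a nonlinearity
that is a sum of powers of $S$. He found that if the lowest term
$\lambda S^{2n}$ has $\lambda>0$ and $n<1/2$, the volume grows at an
increasing rate and the Universe becomes isotropic. Such a result describes
our Universe only if it survives inhomogeneity.

For other sources this question has been answered. The homogeneous no-hair
theorem \cite{wald} and the formal late-time expansions
\cite{starobinsky} were followed by constructions of solutions from
asymptotic data \cite{rendall} and by stability theorems without symmetry
for a cosmological constant and for scalar fields
\cite{friedrich,ringstrom}. For the Einstein--Dirac system with a constant
mass, Minkowski space is known to be stable \cite{lefloch}. None of these
results covers spinor-driven expansion, in which the effective mass of the
field diverges as the Universe dilutes.

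As far as we know, inhomogeneities in such spinor cosmologies have been
treated only to linear order. In \cite{greene,cai} the spinor was perturbed
on a fixed background and the variation of the effective mass was
neglected. This gives a unit speed of sound, although the authors of
\cite{cai} warned that the omitted terms might matter. The coupled linear
equations were studied for bouncing models in \cite{farnsworth}. On the
other hand, rapidly oscillating scalar fields of negative pressure are
known to be unstable \cite{johnson}, which suggests a similar effect for
spinors.

In this paper we remove the symmetry assumption from the expanding mode of
\cite{saha}. For $n<1/3$ and analytic data we prove global existence,
acceleration and isotropization (Theorems \ref{th1} and \ref{th2}), and the
nonlinear stability of the LRS solutions (Theorem \ref{th3}). The main tool
is a time coordinate in which the fast rotation of the spinor has the same
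frequency at every point. We then show that linear stability fails for
$1/3\le n<1/2$, and that for $n\neq0$ it fails if analytic data are replaced
by smooth ones (Theorem \ref{th4}).

\section{Basic equations}

We take the Lagrangian used in \cite{saha},
\begin{equation}
L=\frac i2\left[\bp\gamma^\mu\nabla_\mu\psi-\nabla_\mu\bp\gamma^\mu\psi\right]
-W(S),\qquad W=m_{\rm sp}S+F=\sum_j\lambda_jS^{2n_j},\label{lag}
\end{equation}
with $S=\bp\psi>0$. The sum is finite, the $n_j$ are distinct real numbers
and $\lambda_j\ne0$. We denote the smallest exponent by $n$ and its
coefficient by $\lambda$; in \cite{saha} they are called $n_2$ and
$\lambda_2$. Throughout, $\lambda>0$ and $n<1/2$. The smallest
\emph{non-zero} exponent is denoted by $n_*$, with $n_*=\infty$ if $W$ is
constant. The effective mass is $M=dW/dS$, and there are two cases.
\begin{itemize}
\item[(A)] $n_*<1/2$, so that $|M|\to\infty$ as $S\to0$. This includes
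every $n\ne0$. We put $c=\sqrt{1-2n_*}$.
\item[(B)] $n_*\ge1/2$. Then $n=0$ and $M$ stays bounded as $S\to0$.
\end{itemize}
The spinor equation and the energy-momentum tensor are
\begin{equation}
i\gamma^\mu\nabla_\mu\psi=M\psi,\qquad
T_{\mu\nu}=-\im\left(\bp\gamma_{(\mu}\nabla_{\nu)}\psi\right)
-g_{\mu\nu}(SM-W).\label{cov}
\end{equation}

Space is a three-manifold $\mathcal M$ with a fixed global frame $X_i$,
$[X_i,X_j]=\mathcal C^k_{ij}X_k$. We require the metric in which this frame
is orthonormal to be complete. Every closed orientable three-manifold and
every three-dimensional Lie group has such a frame, which can be chosen
analytic. The space-time metric is
\begin{equation}
ds^2=N^2d\tau^2-\sum_{a=1}^3(\theta^a)^2 .
\end{equation}
Let $e_0=N^{-1}\pr_\tau$, and let $e_a$ be the spatial triad dual to
$\theta^a$. We write $K_{ab}$ for the expansion tensor of the slices,
$\vartheta=K_{aa}$ for its trace, and $D_a$, $R_{ab}$ for their connection
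and Ricci tensor. Repeated triad indices are summed. The triad is
Fermi--Walker transported:
\begin{equation}
\pr_\tau e_a=-NK_{ab}e_b.\label{fermi}
\end{equation}
With the flat Dirac matrices $\bg$ in the standard representation and
$\alpha^a=\bg^0\bg^a$, the spinor derivatives are
\begin{equation}
\nabla_0=e_0+\tfrac12e_a(\ln N)\alpha^a,\quad
\nabla_a=D_a+\tfrac12K_{ab}\alpha^b,\quad
D_a=e_a+\tfrac14\langle e_b,D_ae_c\rangle\alpha^b\alpha^c .
\end{equation}
The spinor equation becomes
\begin{equation}
e_0\psi+\tfrac12\vartheta\psi
+\alpha^a\left(D_a+\tfrac12e_a(\ln N)\right)\psi=-iM\bg^0\psi.\label{dirac}
\end{equation}
Using it to eliminate $\nabla_0\psi$ from \eqref{cov}, we get
\begin{subequations}\label{emt}
\begin{align}
T^{00}&=W+\Pi_{aa},\qquad T^{ab}=(SM-W)\delta_{ab}+\Pi_{ab},\\
T^{0a}&=j_a=\tfrac12\im\left(\psi^\dagger D_a\psi
+\psi^\dagger\alpha^a\alpha^bD_b\psi\right),\\
\Pi_{ab}&=\im\left(\psi^\dagger\alpha^{(a}D_{b)}\psi
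+\tfrac12\psi^\dagger\alpha^{(a}K_{b)c}\alpha^c\psi\right).\label{Pi}
\end{align}
\end{subequations}
The last term of \eqref{Pi} is trace-free and contains only the shear. It
gives the non-diagonal stresses discussed in \cite{saha,saha2015}. The
Einstein equations are
\begin{subequations}
\begin{align}
e_0K_{ab}&=-\vartheta K_{ab}-R_{ab}+N^{-1}D_aD_bN
+\kappa\left(W-\tfrac12SM\right)\delta_{ab}+\kappa\Pi_{ab},\label{evol}\\
2\kappa(W+\Pi_{aa})&=R_{aa}+\vartheta^2-K_{ab}K_{ab},\label{ham}\\
\kappa j_a&=D_a\vartheta-D_bK_{ab}.\label{mom}
\end{align}
\end{subequations}

It is enough to impose the constraints \eqref{ham}, \eqref{mom} initially.
Indeed, let $Z^{\mu\nu}$ be the difference of the two sides of the Einstein
equations. Equation \eqref{evol} says that $Z^{ab}=Z^{00}\delta_{ab}$, while
\eqref{dirac} and the Bianchi identity give $\nabla_\mu Z^{\mu\nu}=0$. This
is a linear homogeneous symmetric hyperbolic system, with principal part
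$e_0Z^{00}+D_aZ^{0a}$, $e_0Z^{0a}+D_aZ^{00}$. Its solution vanishes if it
vanishes initially.

The solutions of \cite{saha} have
$ds^2=dt^2-a_1^2(dx^2+dy^2)-a_3^2dz^2$. With $V=a_1^2a_3$ and
$H_i=\dot a_i/a_i$ they obey
\begin{equation}
\begin{gathered}
\psi=V^{-1/2}e^{-i\bg^0\int M\,dt}\,u_0,\qquad S=V_0/V,\qquad
\dot V^2=3\kappa V^2W+\bar C,\\
H_1=\frac{\dot V}{3V}+\frac{\sigma_0}{V},\qquad
H_3=\frac{\dot V}{3V}-\frac{2\sigma_0}{V},
\end{gathered}\label{lrs}
\end{equation}
where $V_0>0$, $\bar C$, $\sigma_0$ and the spinor $u_0$ are constant. We
call such a solution \emph{expanding} if $V\to\infty$ to the future.

\section{Solution to the field equations}

In this section $n<1/3$. We introduce the functions of time
\begin{equation}
\bar S=e^{-3\tau},\quad \bar H=\sqrt{\kappa\lambda/3}\;e^{-3n\tau},\quad
\eta=\frac{e^{-\tau}}{\bar H}\propto e^{-(1-3n)\tau},\quad
\mu=\frac{\kappa\bar S}{\bar H}=\kappa e^{-2\tau}\eta,
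\end{equation}
and the phase $\varphi=\int_{\tau_0}^\tau M(\bar S)\bar H^{-1}d\tau$. New
unknowns are defined by
\begin{equation}
\begin{gathered}
e_a=e^{-\tau}E_a,\qquad \theta^a=e^{\tau}\Theta^a,\qquad
K_{ab}=\bar H\left[(1+h)\delta_{ab}+\Sigma_{ab}\right],\qquad\Sigma_{aa}=0,\\
S=\bar Se^\delta,\qquad \psi=\sqrt S\,\Psi,\qquad
\Psi=e^{-i\varphi\bg^0}\chi,\qquad \bar\chi\chi=1.
\end{gathered}\label{var}
\end{equation}
Components of $E_a$ and $\Theta^a$ are taken in the frame $X_i$. A hat
refers to the rescaled metric $\hat g=\sum(\Theta^a)^2$.

In case (A) the ratio $M/\bar H$ diverges. In a synchronous gauge small
variations of $S$ would then create unbounded gradients of the phase of
$\psi$. To prevent this we choose the lapse
\begin{equation}
N=\frac{\ell}{\bar H},\qquad
\ell=\frac{M(\bar S)}{M(\bar Se^\delta)}\ \text{ in case (A)},\qquad
\ell=1\ \text{ in case (B)}.\label{lapse}
\end{equation}
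The quantity $\Delta=[\ell M(S)-M(\bar S)]/\bar H$ then vanishes
identically in case (A), and the fast rotation is absorbed exactly by
$\varphi$.

With a prime for $\pr_\tau$, Eqs.~\eqref{fermi}, \eqref{dirac} and
\eqref{evol} become
\begin{subequations}\label{sys}
\begin{align}
E_a'&=\Gamma_{ab}E_b,\qquad (\Theta^a)'=-\Gamma_{ab}\Theta^b,\label{sE}\\
\chi'&=-\eta\left[\mathcal B-\re(\bar\chi\mathcal B)\chi\right]
-i\Delta\bg^0\chi,\label{schi}\\
\delta'&=3-3\ell(1+h)-2\eta\re(\bar\chi\mathcal B),\label{sdelta}\\
h'&=3n(1+h)+\ell\left[-3(1+h)^2+\mathcal W+\tfrac13Q_{aa}\right],\\
\Sigma_{ab}'&=3n\Sigma_{ab}+\ell\left[-3(1+h)\Sigma_{ab}
+Q_{ab}-\tfrac13Q_{cc}\delta_{ab}\right],\label{sSigma}
\end{align}
\end{subequations}
where
\begin{subequations}
\begin{align}
\Gamma_{ab}&=[1-\ell(1+h)]\delta_{ab}-\ell\Sigma_{ab},\\
\mathcal B&=\ell\,e^{2i\varphi\bg^0}\alpha^a
\left[\hat D_a+\tfrac12E_a(\delta+\ln\ell)\right]\chi,\\
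\mathcal W&=\frac{\kappa(W-\frac12SM)}{\bar H^2}
=3\sum_j\frac{\lambda_j}{\lambda}(1-n_j)\,e^{-6(n_j-n)\tau+2n_j\delta},\\
Q_{ab}&=\eta^2\left(\ell^{-1}\hat D_a\hat D_b\ell-\hat R_{ab}\right)
+\mu e^\delta\im\left(\eta\Psi^\dagger\alpha^{(a}\hat D_{b)}\Psi
+\tfrac12\Psi^\dagger\alpha^{(a}\Sigma_{b)c}\alpha^c\Psi\right).
\end{align}
\end{subequations}
Here we used that $\bg^0$ anticommutes with $\alpha^a$ and commutes with
$\hat D_a$. The phase enters only through its sine and cosine. Equations
\eqref{sE} and \eqref{schi} imply $(E_a\otimes\Theta^a)'=0$ and
$(\bar\chi\chi)'=2\eta\re(\bar\chi\mathcal B)(\bar\chi\chi-1)$. Hence the
duality of $E$ and $\Theta$ and the normalization of $\chi$ are preserved,
and a solution of \eqref{sys} gives back a solution of the original
equations.

For a function $u$ on $\mathcal M$ put
\begin{equation}
|u|_j=\max_{i_1,\dots,i_j}\ \sup_{\mathcal M}|X_{i_1}\cdots X_{i_j}u|,
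\qquad \|u\|_r=\sum_{j\ge0}\frac{r^j}{j!}|u|_j .
\end{equation}
For an object with several components we take the largest of their norms.
The Leibniz rule gives $\|uv\|_r\le\|u\|_r\|v\|_r$, and
$\|X_iu\|_r\le r^{-1}\|u\|_{2r}$. On a closed analytic manifold with an
analytic frame, every analytic function has a finite norm for small $r$.

Let $d$ be the smallest positive distance between the numbers $1/2$ and
$n_j$, taken together as one set. Put $b=\min\{(1-3n)/2,\,3d\}>0$. We fix
arbitrary $r_0,R_0>0$ and consider data at $\tau=\tau_0$ such that
\begin{equation}
\|(E,\Theta,\chi,\mathcal C)\|_{r_0}\le R_0,\qquad
\|(\delta,h,\Sigma)\|_{r_0}\le\ve,\qquad e^{-b\tau_0}\le\ve,\label{data}
\end{equation}
with $\ve$ small. The rescaled metric and the normalized spinor need not be
close to homogeneous ones.

Set $\zeta=\ve e^{-b(\tau-\tau_0)}$, so that $e^{-b\tau}\le\zeta$. By the
choice of $b$, the functions $\eta$, $\mu$, $\Delta$ and the terms of
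$\mathcal W$ with $n_j\ne n$ are $O(\zeta^2)$ for bounded $\delta$. In case
(A) we also have $\ell=e^{c^2\delta}(1+O(\zeta^2))$. So in case (A), if
$\delta,h,\Sigma$ are $O(\zeta)$ and the other arguments are bounded,
\begin{equation}
\delta'=-3c^2\delta-3h,\qquad h'=3n\delta-(6-3n)h,\qquad
\Sigma'=-3(1-n)\Sigma\label{lin}
\end{equation}
up to terms $O(\zeta^2)$. For $n\neq0$ we have $c^2=1-2n$, and the
$(\delta,h)$ block has the eigenvalues $-3(1-n)$ and $-6(1-n)$. For $n=0$
its eigenvalues are $-3c^2$ and $-6$. In case (B) the last two equations of
\eqref{lin} hold with $n=0$ for any bounded $\delta$, and
$\delta'=O(\zeta)$. All the eigenvalues just listed are smaller than $-b$.

We now pass to a first-order system. Split $\chi$ into real and imaginary
parts and introduce the new unknowns $v=(X_iE,X_i\chi,X_i\delta)$. Let
\[
U=(E,\Theta,\chi,\mathcal C,v,\tilde\delta,h/\zeta,\Sigma/\zeta),
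\]
where $\tilde\delta=\delta/\zeta$ in case (A) and $\tilde\delta=\delta$ in
case (B). The connection coefficients of $\hat g$ are polynomials in $U$,
and $\hat R_{ab}$ is a polynomial in $U$ and $X_iU$. Equations
\eqref{sE}--\eqref{sdelta} have the form $u'=\zeta G(\tau,U)$, with no
derivatives on the right. We evolve the corresponding component of $v$ by
$v'=\zeta X_i[G(\tau,U)]$, which gives $(v-X_iu)'=0$, and we put
$\mathcal C'=0$. By \eqref{lin} the whole system reads
\begin{equation}
U'=\mathcal LU+\zeta(\tau)f(\tau,U,XU).\label{abs}
\end{equation}
The constant matrix $\mathcal L$ consists of a zero block and a block with
negative eigenvalues, so $e^{s\mathcal L}$ is bounded for $s\ge0$. The
estimates leading to \eqref{lin} hold for complex arguments as well. Thus,
for every $\rho$ and all sufficiently small $\ve$, the function
$f(\tau,\cdot)$ is holomorphic on the polydisc of radius $\rho$. It is
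bounded there by a constant $C_f$ that does not depend on $\tau$, $\tau_0$
or $\ve$.

We solve \eqref{abs} by a Cauchy--Kovalevskaya argument \cite{nirenberg}
with a shrinking radius of analyticity. The fixed-point scheme is adapted
from the Fourier-space method of Chemin \cite{chemin}. On an interval
$[\tau_0,T)$ with $\int\zeta\,d\tau<\infty$, take $0<r\le1$ and $\Lambda>0$,
and define
\begin{equation}
\begin{gathered}
\varrho(\tau)=\exp\Big(\Lambda\int_\tau^T\zeta\,ds\Big),\qquad
u_j^*=\sup_\tau\frac{\varrho(\tau)^{j+1}r^j}{j!}|u(\tau)|_j,\\
[u]_0=\sum_ju_j^*,\qquad [u]_1=\sum_j(j+1)u_j^* .
\end{gathered}
\end{equation}
The functions that are continuous in $\tau$ in each seminorm $|\cdot|_j$
and have $[u]_1<\infty$ form a Banach space. Since $\varrho\ge1$,
\begin{equation}
[uv]_0\le[u]_0[v]_0,\qquad [X_iu]_0\le r^{-1}[u]_1.\label{alg}
\end{equation}
Consider the ball $[U]_1\le A$, and let $\rho\ge2A/r$. The Taylor
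coefficients of $f$ of order $m$ are at most $C_f\rho^{-m}$, while each
argument of $f$ has $[\,\cdot\,]_0\le\rho/2$. Summing the series with the
help of \eqref{alg}, we obtain
\begin{equation}
[f(U,XU)-f(\tilde U,X\tilde U)]_0\le C_1[U-\tilde U]_1,\qquad
[f(0,0)]_0\le\varrho_0C_f .
\end{equation}
Here $\varrho_0=\varrho(\tau_0)$, and $C_1$ depends only on $C_f$, $\rho$
and $r$. The lost derivative is regained on integrating in time, because
\begin{equation}
\int_{\tau_0}^\tau\zeta(s)
\left(\frac{\varrho(\tau)}{\varrho(s)}\right)^{j+1}ds
\le\frac1{\Lambda(j+1)} .
\end{equation}
Therefore the map
$\mathcal TU=e^{(\tau-\tau_0)\mathcal L}U_0
+\int_{\tau_0}^\tau e^{(\tau-s)\mathcal L}\zeta f\,ds$ satisfies
\begin{subequations}\label{fix}
\begin{align}
[\mathcal TU]_1&\le C_{\mathcal L}\varrho_0\|U_0\|_{2\varrho_0r}
+\frac{C_{\mathcal L}}\Lambda\left(C_1A+[f(0,0)]_0\right),\\
[\mathcal TU-\mathcal T\tilde U]_1&\le
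\frac{C_{\mathcal L}C_1}\Lambda[U-\tilde U]_1,
\end{align}
\end{subequations}
where $C_{\mathcal L}$ depends only on $\mathcal L$ and we used
$j+1\le2^j$.

Now take $T=\infty$ and $r=\min\{1,r_0/8\}$. By \eqref{data},
$\|U_0\|_{4r}\le R_1$ with $R_1$ depending only on $r_0$ and $R_0$. Choose,
in this order, $A=4C_{\mathcal L}R_1$, then $\rho=2A/r$, and then $\Lambda$
so large that $C_{\mathcal L}(C_1A+2C_f)/\Lambda\le A/2$. Finally take $\ve$
so small that $\varrho_0=e^{\Lambda\ve/b}\le2$. By \eqref{fix},
$\mathcal T$ is a contraction of the ball. Its fixed point is real, obeys
$\|U(\tau)\|_r\le A$ for all $\tau$, and is smooth in $\tau$ by \eqref{abs}.
Thus we have proved the following.

\begin{theorem}\label{th1}
Let $\lambda>0$ and $n<1/3$. For all $r_0,R_0>0$ there is $\ve_0>0$ with
the following property. Any data satisfying the constraints and
\eqref{data}, with $\ve\le\ve_0$, develop into a smooth solution of the
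Einstein--Dirac equations on $[\tau_0,\infty)\times\mathcal M$ with $S>0$.
For every $j$,
\begin{equation}
|(h,\ \Sigma,\ \ell-1,\ E',\ \Theta',\ \chi',\ \delta',\ h')|_j
\le C_j\,\ve\,e^{-b(\tau-\tau_0)},\label{decay}
\end{equation}
where $C_j$ does not depend on $\ve$ or $\tau_0$.
\end{theorem}

Let us show that there are many such data. Let $\mathcal M$ be closed, and
let $\hat g$ be any analytic metric without conformal Killing vectors. Such
metrics are dense, since the absence of conformal Killing vectors is an open
and dense condition \cite{beig}. Take an analytic orthonormal triad and any
analytic $\chi$ with $\bar\chi\chi=1$, and put $\delta=0$. The constraints
become
\begin{equation}
(1+h)^2=1+\beta+\tfrac16\left(\Sigma_{ab}\Sigma_{ab}-\eta^2\hat R_{aa}
+2\mu\eta\hat\Pi_{aa}\right),\qquad
\hat D_b\Sigma_{ab}=2\hat D_ah-\mu\hat\jmath_a .\label{con}
\end{equation}
Here $\beta=\kappa W(\bar S)/(3\bar H^2)-1$, and $\hat\Pi_{aa}$,
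$\hat\jmath_a$ are the expressions \eqref{emt} built from $\hat g$ and
$\chi$. They do not contain $K_{ab}$. The three numbers
$\omega=(\eta,\mu,\beta)$ tend to zero as $\tau_0\to\infty$, and we treat
them as independent complex parameters.

We use the first equation to define $h$ and, following York \cite{york},
put $\Sigma_{ab}=2\hat D_{(a}Y_{b)}-\frac23\delta_{ab}\hat D_cY_c$. The
linearization of the second equation at $Y=0$, $\omega=0$ is the conformal
vector Laplacian. It is elliptic and self-adjoint with trivial kernel, hence
an isomorphism $C^{2,1/2}\to C^{0,1/2}$. The implicit function theorem gives
a solution $Y(\omega)$, holomorphic near $\omega=0$, real for real $\omega$,
and with $Y(0)=0$.

Being holomorphic, $Y$ is annihilated by the Laplacian in
$(\re\omega,\im\omega)$. Adding this Laplacian to the equation, we get an
analytic elliptic system in all the variables together. Solutions of class
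$C^{2,1/2}$ of such a system are analytic \cite{morrey}. Since $\mathcal M$
is compact, $\|(h,\Sigma)\|_{r_0}\le C|\omega|$ for some $r_0>0$. So for
every $\ve$ the conditions \eqref{data} hold once $\tau_0$ is large.

\section{Results and discussion}

We first describe the solutions of Theorem \ref{th1} at late times. By
\eqref{decay}, $\hat g$, $\chi$ and $\delta$ converge with all their spatial
derivatives. The limit $\hat g_\infty$ is a Riemannian metric that differs
from the initial one by $O(\ve)$. For the anisotropy parameter and the
deceleration parameter we find
\begin{equation}
A_m=\frac{\Sigma_{ab}\Sigma_{ab}}{3(1+h)^2}\to0,\qquad
q=-1-\frac{3e_0\vartheta}{\vartheta^2}
=-1+\frac{3n(1+h)-h'}{\ell(1+h)^2}\to3n-1<0.\label{iso}
\end{equation}
This $q$ refers to the local mean scale factor. The parameter of
\cite{saha} refers to the volume, and its limit $n-1$ is negative even when
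lengths do not accelerate. The condition $n<1/3$ for acceleration of lengths
is familiar from isotropic models \cite{greene,cai}.

The rate of isotropization follows from \eqref{sSigma}. Since
$\mu/\eta\to0$ and $\ell\to1$ with its derivatives,
\[
(\eta^{-2}\Sigma_{ab})'=-(1+3n)\,\eta^{-2}\Sigma_{ab}
+O(\zeta)\,\eta^{-2}|\Sigma|-\mathcal R_{ab}+o(1),
\]
where $\mathcal R_{ab}$ is the trace-free Ricci tensor of $\hat g_\infty$.
For $n>-1/3$ this gives
\begin{equation}
\Sigma_{ab}=-\frac{\eta^2}{1+3n}\left(\mathcal R_{ab}+o(1)\right).
\label{shear}
\end{equation}
The remaining shear is thus fixed by the spatial curvature, as in the
expansions of \cite{starobinsky}. Unless $\mathcal R_{ab}=0$, it decays
like $e^{-2(1-3n)\tau}$, more slowly than the BI law $e^{-3(1-n)\tau}$.

Next consider a future-directed causal geodesic with affine parameter $s$
and tangent $P^0e_0+P^ae_a$. The metrics $\hat g(\tau)$ are complete and
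uniformly equivalent, so $\tau\to\infty$ along it if it is inextendible.
Since $K_{ab}$ is positive definite,
\[
\frac{dP^0}{d\tau}=-\frac{N}{P^0}K_{ab}P^aP^b-P^ae_a(N)\le C\eta P^0 .
\]
As $\eta$ is integrable, $P^0$ is bounded. Hence
$s=\int N\,d\tau/P^0$ diverges for $n\ge0$. For $n<0$ the proper time along
any timelike curve is at most $\int N\,d\tau<\infty$, and the trace
$T^\mu_\mu=4W-3SM$ diverges. Together with the data constructed above, this
proves the no-hair theorem.

\begin{theorem}\label{th2}
The solutions of Theorem \ref{th1} accelerate and isotropize according to
\eqref{iso}, uniformly in space, and \eqref{shear} holds for $|n|<1/3$. For
$0\le n<1/3$ they are future causally geodesically complete. For $n<0$ the
scalar curvature diverges in finite proper time (a big rip). Such solutions
exist on every closed orientable three-manifold, and $\hat g_\infty$ can be
made arbitrarily close to any given Riemannian metric.
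\end{theorem}

For constant data on $\mathbb R^3$ the only constraint is
$\vartheta^2-K_{ab}K_{ab}=2\kappa W$. The theorem therefore includes BI
solutions with three different expansion rates and with non-vanishing mass
and nonlinear terms. These are excluded in \cite{saha,saha2015} because the
metric is required to remain diagonal. For the linear Dirac field,
non-diagonal BI solutions go back to Henneaux \cite{henneaux}.

We now return to an expanding solution \eqref{lrs} with $n<1/3$, on
$\mathbb R^3$ or on a torus, with $X_i=\pr_i$. Let $t_0$ be any regular
time; the shear may be large there and the Universe may still be
contracting. On a late slice $t=t_1$ put $\tau_0=-\frac13\ln S(t_1)$, so
that $\delta=0$. By \eqref{lrs}, $h\to0$ and $\Sigma\to0$ as $t_1$
increases, and $\chi^\dagger\chi$ is constant. Moreover $E$ and $\Theta$
stay bounded, because $\int dt/V=\int dV/(V\dot V)$ converges. So we can fix
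$t_1$ such that \eqref{data} holds with $r_0=1$ and with strict
inequalities.

On $[t_0,t_1]$ we use the gauge $N=1$. Let $U$ be the deviation of
$(e,\theta,\psi,Xe,X\psi,K)$ from the background. Equations \eqref{fermi},
\eqref{dirac} and \eqref{evol} reduce as before to \eqref{abs}, now with
$\mathcal L=0$, $\zeta=1$ and $f(t,0,0)=0$. Since $S$ is bounded away from
zero, $f$ is holomorphic and bounded on a fixed polydisc. Apply \eqref{fix}
with $r=1$ and $\Lambda=2C_{\mathcal L}C_1$. For small
$\|U_0\|_{2\varrho_0}$ the solution exists up to $t_1$, and
$[U]_1\le2C_{\mathcal L}\varrho_0\|U_0\|_{2\varrho_0}$. The perturbed data
at $t_1$ then satisfy \eqref{data}, and Theorem \ref{th1} continues the
solution.

The two pieces join smoothly. Indeed, in Gaussian coordinates based on the
common slice the evolution equations express all time derivatives through
the data. Both fixed points are Lipschitz functions of their data, and we
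arrive at the following result.

\begin{theorem}\label{th3}
Let $\lambda>0$ and $n<1/3$. For every expanding solution \eqref{lrs} and
every regular time $t_0$ there are $r_1,\ve_1>0$ with the following
property. If data $(e,\theta,\psi,K)$ satisfy the constraints and differ
from the background at $t_0$ by $\ve'\le\ve_1$ in the norm
$\|\cdot\|_{r_1}$, then their development has the future behavior described
in Theorems \ref{th1} and \ref{th2}. It stays within $C\ve'$ of the
background, the comparison at late times being made in the variables
\eqref{var}. No symmetry of the perturbation is assumed.
\end{theorem}

It remains to see whether analyticity and the bound $n<1/3$ are really
needed. We consider case (A) with any $n<1/2$, and an expanding solution
\eqref{lrs} with $u_0=(\sqrt{V_0},0,0,0)^T$ and arbitrary $\sigma_0$. We
perturb it within the plane-symmetric class
\[
ds^2=N^2dt^2-a_1^2(dx^2+dy^2)-\tilde a^2dz^2,\qquad
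\psi=(\psi_1,0,\psi_3,0)^T,
\]
where $N$, $\tilde a$ and $\psi$ depend on $t$ and $z$, while $a_1(t)$ is
unperturbed. The slices are flat, and Eqs.~\eqref{dirac}, \eqref{ham} and
\eqref{mom} read
\begin{subequations}\label{plane}
\begin{gather}
\pr_t\psi+\left(H_1+\tfrac12\pr_t\ln\tilde a\right)\psi
+\tilde a^{-1}\alpha^3\left(N\pr_z+\tfrac12\pr_zN\right)\psi
=-iNM\bg^0\psi,\\
H_1^2+2H_1\pr_t\ln\tilde a
=\kappa N^2\left(W+\tilde a^{-1}\im\psi^\dagger\alpha^3\pr_z\psi\right),\\
2H_1\pr_z(1/N)=\kappa\im\psi^\dagger\pr_z\psi .
\end{gather}
\end{subequations}
For a positive integer $k$ we put
\begin{equation}
\begin{gathered}
N=1+N_1\cos kz,\qquad \tilde a=a_3(1+B\cos kz),\\
(\psi_1,\psi_3)=\sqrt S\,e^{-i\int M\,dt}
\big(1+(\xi_1+i\xi_2)\cos kz,\ (\xi_3+i\xi_4)\sin kz\big).
\end{gathered}
\end{equation}
From here on $S$, $M$ and $W$ denote background values. The relative
perturbation of $\bp\psi$ on slices of constant $a_1$ is $2\xi_1\cos kz$. It
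is a gauge-invariant quantity.

Let $p=k/a_3$, $g=\kappa S/(2H_1)$ and $w=d\ln|M|/d\ln S$. The linearized
constraints give $N_1=-g\xi_2$ and $\dot B=g(2WN_1/S+2M\xi_1+p\xi_4)$.
Inserting these into the linearized spinor equation, we obtain the closed
system
\begin{subequations}\label{mode}
\begin{align}
\dot\xi_1&=-p\xi_3-gM\xi_1-\tfrac12gp\,\xi_4+g^2(W/S)\xi_2,\\
\dot\xi_2&=-p\xi_4+gM\xi_2-2wM\xi_1,\\
\dot\xi_3&=p\left(\xi_1-\tfrac12g\xi_2\right)-2M\xi_4,\\
\dot\xi_4&=p\xi_2+2M\xi_3 .
\end{align}
\end{subequations}
Each solution of \eqref{mode} solves all the linearized field equations.
Indeed, by axial symmetry and \eqref{plane}, only $Z^{11}=Z^{22}$ and
$Z^{33}$ could be non-zero. The identity $\nabla_\mu Z^{\mu\nu}=0$ gives
$\pr_zZ^{33}=0$ and $2H_1Z^{11}+H_3Z^{33}=0$, so they vanish for $k\neq0$
and $H_1\ne0$.

Write $a=V^{1/3}$ and $H=\dot a/a$. The sign $\asymp$ means that the ratio
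of the two sides lies between positive constants, and all constants below
are independent of $k$. We fix $t_0$ so late that, by \eqref{lrs}, for
$t\ge t_0$
\begin{equation}
H\asymp H_1\asymp a^{-3n},\qquad |M|\asymp a^{3-6n_*},\qquad p\asymp k/a .
\label{bg}
\end{equation}
Moreover $w\to-c^2$, $g$ is bounded, and $gM$, $gW/S$, $\dot g/g$,
$\dot M/M$ and $\dot p/p$ are all $O(H)$.

We need two estimates. First, \eqref{mode} gives
$\frac{d}{dt}(\xi_1-\frac12g\xi_2)=-p\xi_3+O(H)|\xi|$. Put
\[
\mathcal E^2=\left(\xi_1-\tfrac12g\xi_2\right)^2+\xi_2^2+\xi_3^2+\xi_4^2
\asymp|\xi|^2 .
\]
All terms containing $p$ cancel in its derivative, and
\begin{equation}
\dot{\mathcal E}\le CH\mathcal E+C|M||\xi_1| .\label{energy}
\end{equation}

Second, let $s=p/(2M)$, and consider a time interval starting at some $t_1$
on which
\begin{equation}
H/p\le\epsilon,\qquad |s|\le\epsilon,\qquad |w+c^2|\le\epsilon,
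\qquad\text{with }\epsilon\le1.\label{window}
\end{equation}
Introduce the variables
\[
y_2=s\xi_2,\quad y_3=\xi_3+y_2,\quad y_4=\xi_4-(1+c^2)s\xi_1,\quad
y_1=\xi_1+sy_4,
\]
for which $|y|\asymp|(\xi_1,s\xi_2,\xi_3,\xi_4)|$. We write $\doteq$ for
equality up to a term bounded by $C\epsilon p|y|$. Using $gp=2sgM$ and
$g/s=2gM/p$, we find from \eqref{mode}
\[
\dot\xi_1\doteq p(y_2-y_3),\quad \dot y_2\doteq c^2p\xi_1,\quad
\dot\xi_3\doteq p\xi_1-2M\xi_4,\quad \dot\xi_4=2My_3 .
\]
Hence $\dot y_1\doteq py_2$ and $\dot y_2\doteq c^2py_1$. With
$y_\pm=cy_1\pm y_2$ the system becomes
\begin{equation}
\dot y_\pm\doteq\pm cp\,y_\pm,\qquad \dot y_3\doteq-2My_4,\qquad
\dot y_4\doteq2My_3 .\label{diag}
\end{equation}
Let $\mathcal Q=y_+^2-4(y_-^2+y_3^2+y_4^2)$. The terms with $M$ cancel in
$\dot{\mathcal Q}$, and $|y|\le C|y_+|$ as long as $\mathcal Q>0$. We fix
$\epsilon$ so small that then
$\dot{\mathcal Q}\ge(2c-C\epsilon)py_+^2\ge cp\,\mathcal Q$ and
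\[
|\xi_1|=\left|\frac{y_++y_-}{2c}-sy_4\right|\ge\frac{|y_+|}{8c}.
\]
The solution with $y_+=1$ and $y_-=y_3=y_4=0$ at $t_1$ therefore keeps
$\mathcal Q>0$, and throughout the interval
\begin{equation}
|\xi_1(t)|\ge\frac1{8c}\exp\Big(\frac c2\int_{t_1}^tp\,dt\Big).\label{grow}
\end{equation}
This is the spinor counterpart of the instability found in \cite{johnson},
with squared sound speed $-c^2$.

Suppose that $1/3\le n<1/2$. By \eqref{bg}, $p/H\asymp ka^{3n-1}$ and
$s\to0$. So \eqref{window} holds for all late times, for every $k$ if
$n>1/3$ and for every large $k$ if $n=1/3$. The integral
$\int p\,dt=\int(p/H)\,d\ln a$ diverges, and $|\xi_1|\to\infty$.

Suppose now that $n<1/3$. For large $k$ let $t_k$ be the time of horizon
exit, i.e., the first time at which $p=H$. Define the amplification
\[
\mathcal A_k=\max\left\{|\xi_1(t)|:\ |\xi(t_0)|=1,\ t_0\le t\le t_k\right\}.
\]
Choose $t_1$ and $t_2$ by $a(t_1)=C_0k^{1/(4-6n_*)}$ and $a(t_2)=2a(t_1)$,
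with $C_0$ so large that $|s|\le\epsilon$ for $t\ge t_1$. On $[t_1,t_2]$ we
then have $|s|\asymp1$ and
\begin{equation}
\frac pH\asymp\frac{|M|}H\asymp k^\nu,\qquad
\nu=1-\frac{1-3n}{4-6n_*}\in(0,1).\label{nu}
\end{equation}
For large $k$, \eqref{window} holds on this interval and $t_2<t_k$.

For the upper bound we use \eqref{energy} on $[t_0,t_1]$, where
$\int(H+|M|)\,dt\le Ck^\nu$. On $[t_1,t_k]$ we use \eqref{diag} with
$\epsilon=1$ and $\int p\,dt\le Ck^\nu$. Together they give
$\ln\mathcal A_k\le Ck^\nu$.

For the lower bound let $\Phi(t,t')$ be the propagator of \eqref{mode}. By
\eqref{grow}, $\ln\|\Phi(t_2,t_1)\|\ge k^\nu/C$. The matrix of \eqref{mode}
is traceless, so $\det\Phi=1$ and $\|\Phi^{-1}\|\le\|\Phi\|^3$. Therefore
\[
\|\Phi(t_2,t_1)\|\le\|\Phi(t_2,t_0)\|\,\|\Phi(t_1,t_0)\|^3 .
\]
On the other hand, integrating \eqref{energy} with
$|\xi_1|\le\mathcal A_k$ gives $\|\Phi(t,t_0)\|\le Ck^C(1+\mathcal A_k)$ for
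$t\le t_2$. Hence $\ln\mathcal A_k\ge k^\nu/C$ for large $k$.

Finally, superpose the maximizing modes with initial amplitudes
$\mathcal A_k^{-1/2}$ and $B(t_0)=0$. These amplitudes decay faster than any
power of $k$, so by \eqref{energy} the sum is smooth at all times. The
$k$th Fourier coefficient of the relative perturbation of $\bp\psi$ reaches
$2\mathcal A_k^{1/2}$, so the mean square of this perturbation is unbounded
in time. Thus we have shown the following.

\begin{theorem}\label{th4}
Let $\lambda>0$ and $n_*<1/2$. Linearize the Einstein--Dirac equations
about an expanding solution \eqref{lrs} with $u_0=(\sqrt{V_0},0,0,0)^T$,
starting at a sufficiently late time $t_0$.

(i) If $1/3\le n<1/2$, then for every large $k$ there is a single Fourier
mode with $|\xi_1|\to\infty$.

(ii) If $n<1/3$, then $\ln\mathcal A_k\asymp k^\nu$ as $k\to\infty$, with
$\nu$ given by \eqref{nu}. For $n\ne0$ this exponent is
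$\nu=(3-3n)/(4-6n)$. In particular, there are smooth perturbations for which
the relative perturbation of $\bp\psi$ is unbounded.
\end{theorem}

Part (ii) agrees with Theorem \ref{th3}. The Fourier coefficients of
analytic data decay exponentially in $k$, which outweighs $\mathcal A_k$
because $\nu<1$. The exponent $\nu$ tends to $1$ exactly as $n\to1/3$.

\section{Conclusion}

We have studied a spinor field with polynomial nonlinearity in space-times
without symmetry. If the lowest term $\lambda S^{2n}$ has $\lambda>0$ and
$n<1/3$, the acceleration and isotropization found in \cite{saha} for the
LRS BI model hold for the full field equations with analytic long-wavelength
data, on any closed orientable three-manifold. The expanding LRS solutions
are nonlinearly stable in the analytic class.

In the rest of the range considered in \cite{saha}, $1/3\le n<1/2$, there
are expanding solutions that are linearly unstable even to analytic
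perturbations. For smooth perturbations, linear instability occurs for every
$n\ne0$ in that range or below it. Among the nonlinearities \eqref{lag} with
$n<1/2$, it can be avoided only in case (B), where the leading term is a
cosmological constant.

The instability results are linear, and we have not treated the oscillatory
mode $\lambda<0$. It also remains open whether nonlinear stability extends
from analytic data to the Gevrey classes of order less than $1/\nu$.

\end{document}
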